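\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\anti}{\mathfrak{skew}}
\newcommand{\sym}{\mathfrak{sym}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
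\newcommand{\unu}{\underline{\nu}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Irreducible Lie-Yamaguti algebras in prime characteristic]{Irreducible Lie-Yamaguti algebras of non-simple type in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17A30, 17B50; Secondary 17B60, 17B63}
\keywords{Lie-Yamaguti algebra, Cartan type, Poisson algebra, contact form}

\begin{abstract}
Benito, Elduque and Mart\'{\i}n-Herce classified, over algebraically closed fields of characteristic $0$, the irreducible Lie-Yamaguti algebras whose inner derivation algebra is not simple. We extend this classification to every characteristic $p>5$.

The known families survive under explicit divisibility conditions, and exactly two new ones appear. The first comes from tensor products of Poisson algebras. The second comes from contact distributions, and its inner derivation algebras are not direct sums of simple ideals.
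\end{abstract}

\maketitle

\section{Introduction}

A reductive homogeneous space $G/H$ is described infinitesimally by a \emph{reductive decomposition} $\g=\h\oplus\m$ of a Lie algebra, in which $\h$ is a subalgebra and $[\h,\m]\subseteq\m$. The two projections give products on $\m$:
\begin{equation}\label{eq:products}
x\cdot y=\pi_\m([x,y]),\qquad [x,y,z]=[\pi_\h([x,y]),z].
\end{equation}
Up to sign, they are the torsion and the curvature of Nomizu's canonical connection \cite{Nom}. Yamaguti \cite{Yam} turned their identities into axioms, which make sense over any field.

\begin{definition}
A \emph{Lie-Yamaguti algebra}, or \emph{LY-algebra}, is a vector space $\m$ with an alternating bilinear product $x\cdot y$ and a trilinear product $[x,y,z]=D(x,y)z$, alternating in $x,y$, such that each $D(x,y)$ is a derivation of both products and
\[
\sum_{\rm cyclic}\bigl([x,y,z]+(x\cdot y)\cdot z\bigr)=0,\qquad
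\sum_{\rm cyclic}D(x\cdot y,z)=0.
\]
\end{definition}

The maps $D(x,y)$ span the \emph{inner derivation algebra} $D(\m,\m)$. Its action on $\m$ and the rule $[x,y]=D(x,y)+x\cdot y$ make $\g(\m)=D(\m,\m)\oplus\m$ a Lie algebra, the \emph{standard enveloping algebra}.

\begin{definition}
An LY-algebra is \emph{irreducible} if $\m$ is a nontrivial irreducible $D(\m,\m)$-module. It is of \emph{non-simple type} if, in addition, $D(\m,\m)$ is not simple.
\end{definition}

Irreducible LY-algebras are the algebraic version of Wolf's isotropy irreducible spaces \cite{Wolf}. Over algebraically closed fields of characteristic $0$, Benito, Elduque and Mart\'{\i}n-Herce determined those of non-simple type in \cite[Theorems 4.1 and 4.4]{BEM09}, and completed the classification in \cite{BEM11}. Their proofs rest on complete reducibility, the Killing form and Dynkin's tables. We know of no earlier classification in prime characteristic. The closest work there is the determination of the maximal subalgebras of the exceptional Lie algebras by Premet and Stewart \cite{PSte}, which we shall use.

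Two difficulties arise in characteristic $p$. A semisimple Lie algebra need not be a sum of simple ideals, so $\m$ need not be a tensor product. Also, $\g(\m)$ may be any of the graded or filtered Lie algebras of Cartan type, for which we have no list of maximal subalgebras to consult. Both phenomena do occur.

We classify the non-simple type for all $p>5$ (Theorem \ref{th:main}). Apart from algebras on the list of \cite{BEM09}, the answer consists of
\begin{itemize}
\item the spaces $P_0\otimes Q_0$, where $P_0$ and $Q_0$ are the trace zero parts of two simple Poisson algebras with normalized traces, and
\item the spaces of vector fields tangent to a contact distribution in $2r+1$ divided power variables, where $p$ divides $r+2$.
\end{itemize}
Most of the work lies in showing that the algebras of Cartan type produce nothing else.

The ground field $k$ is algebraically closed of characteristic $p>5$, and LY-algebras are finite dimensional. All examples will be obtained from the following fact, which is the characteristic-free part of \cite[Proposition 1.3]{BEM09}.

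\begin{proposition}\label{pr:envelope}
If $\g=\h\oplus\m$ is a reductive decomposition with $\g$ simple and $\m\neq0$, then the LY-algebra \eqref{eq:products} has $\g(\m)\cong\g$ and $D(\m,\m)\cong\h$.
\end{proposition}

\begin{proof}
The ideal $\m+[\m,\m]$ is $\g$, and the ideal $\{a\in\h:[a,\m]=0\}$ is $0$.
\end{proof}

Section 2 contains the general structure theory. The examples are constructed in Section 3, and Section 4 proves that there are no others.

\section{Inner derivation algebras. Initial reductions}

In this section $\m$ is an irreducible LY-algebra of non-simple type, $\h=D(\m,\m)$ and $\g=\g(\m)$. A Lie algebra is \emph{semisimple} if it has no nonzero abelian ideal. Its minimal ideals are then perfect. A superscript denotes invariants. We begin with the modular counterpart of \cite[Theorem 2.1]{BEM09}.

\begin{theorem}\label{th:structure}
The algebra $\g$ is simple, $\h$ is a semisimple maximal subalgebra, and $\Hom_\h(\m,\h)=0$. In particular, $\m$ is the only nonzero $\h$-submodule of $\g$ which meets $\h$ trivially.
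\end{theorem}

\begin{proof}
We first prove:
\begin{quote}
$(*)$ Let $\fa$ be a subalgebra of $\Der\g$ which is normalized by $\ad\h$ and preserves $\h$ and $\m$. If $\fa$ is abelian or consists of nilpotent maps, then $\fa=0$.
\end{quote}
In the nilpotent case $\m^\fa$ is a nonzero submodule by Engel's theorem. So $\fa$ kills $\m$, which generates $\g$. If $\fa$ is abelian and $a\in\fa$, then $[a,[a,\ad\h]]=0$, so the derivation $a^p$ commutes with $\ad\h$. It therefore kills $\h$, and acts on $\m$ as a scalar $\lambda$. It acts on $[\m,\m]\ne0$ as $2\lambda$, so $2\lambda\in\{0,\lambda\}$ and $\lambda=0$. Hence $a$ is nilpotent, and $(*)$ follows.

By $(*)$, $\h$ is semisimple. It is maximal because $\g/\h$ is irreducible. A nonzero homomorphism $\m\to\h$ would identify $\m$ with a minimal ideal $I\neq\h$. Composing $D$ with a nonzero linear form on $\h/I$ would then give a nonzero invariant alternating form on $I$. This is impossible, since invariant bilinear forms on a perfect Lie algebra are symmetric. Thus $\Hom_\h(\m,\h)=0$, and the last assertion follows.

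Finally, let $N\ne0$ be an ideal of $\g$. If $N\cap\h=0$ then $N=\m$, and otherwise $N\supseteq[N\cap\h,\m]=\m$. Since $\m$ generates $\g$, we get $N=\g$.
\end{proof}

We regard $\g$ as an ideal of $\Der\g$. Let $\n$ be the normalizer of $\h$ in $\Der\g$, and let $\s$ be the sum of the minimal ideals of $\h$.

\begin{lemma}\label{le:normalizer}
\begin{enumerate}
\item[(a)] $\n$ preserves $\m$, and $\n\cap\g=\h$.
\item[(b)] A subalgebra $\fa$ of $\Der\g$ normalized by $\h$ either contains $\g$ or lies in $\n$. It is zero if it is abelian or consists of nilpotent maps.
\item[(c)] The centralizer of $\s$ in $\Der\g$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $A\in\n$, the map $x\mapsto\pi_\h(Ax)$ lies in $\Hom_\h(\m,\h)=0$. The second assertion holds because $\h$ is maximal and is not an ideal.

(b) The subalgebra $\h+(\fa\cap\g)$ is $\h$ or $\g$. In the first case $[\fa,\h]\subseteq\fa\cap\g\subseteq\h$. In the second, $\fa\cap\g$ is a nonzero ideal of $\g$, hence all of $\g$. Now apply (a) and $(*)$.

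(c) Let $\fa$ be this centralizer. By (b), $[\fa,\h]\subseteq\fa\cap\h$. The ideal $\fa\cap\h$ is zero, since a minimal ideal inside it would be abelian. So (b) applies to every line in $\fa$.
\end{proof}

If $I\neq0$ is a perfect ideal of $\h$, then $[I,\Der\g]\subseteq[I,[I,\Der\g]]\subseteq[I,\g]$. Hence
\begin{equation}\label{eq:Ig}
[I,\Der\g]=[I,\g]=I\oplus\m .
\end{equation}

\begin{corollary}\label{co:split}
If $\g$ has a nondegenerate invariant symmetric form, then $\h=\s$. Whenever $\h=\s$, we can write $\h=\h_1\oplus\h_2$, with each $\h_i$ a nonzero sum of simple ideals, and
\begin{equation}\label{eq:m}
\m=[\h_1,[\h_2,\g]]\cong U_1\otimes U_2
\end{equation}
for nontrivial, irreducible, self-dual $\h_i$-modules $U_i$.
\end{corollary}

\begin{proof}
The orthogonal of $[\s,\g]=\s\oplus\m$ centralizes $\s$, so it is zero. This proves the first assertion. If $\h=\s$, the minimal ideals are simple and there are at least two. Formula \eqref{eq:m} follows from \eqref{eq:Ig} and irreducibility. Composing $D$ with a nonzero linear form on $\h/\h_i$ gives a nonzero $\h_i$-invariant form on $\m$, so $U_i$ is self-dual.
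\end{proof}

Minimal ideals that are not simple are controlled by the next lemma.

\begin{lemma}\label{le:sandwich}
If a minimal ideal $I$ of $\h$ is not simple, then $I$ has a nonzero ideal all of whose elements $z$ satisfy $(\ad z)^2\g=0$.
\end{lemma}

\begin{proof}
By Block's theorem \cite{Blo}, $I\cong S\otimes B$, where $S$ is simple and $B=k[t_1,\dots,t_e]/(t_1^p,\dots,t_e^p)$ with $e\geq1$. Moreover $\Der I=(\Der S)\otimes B+1\otimes\Der B$. Put $I_j=S\otimes(t_1,\dots,t_e)^j$, with $I_j=I$ for $j\le0$, and put $\ell=e(p-1)$. Then $I_\ell\neq0=I_{\ell+1}$.

The restricted Lie algebra $\n$ preserves the perfect ideal $I$ and maps $I_j$ into $I_{j-1}$. The stabilizer $\mathfrak q$ of $I_1$ in $\n$ is a restricted subalgebra of codimension at most $e$.

If $x\in I_1$, some derivation $(\ad x)^{p^i}$ kills $\h$, and so vanishes by Lemma \ref{le:normalizer}(c). Hence $\m_0=\m^{I_1}$ is a nonzero $\mathfrak q$-module. Set $\m_{j+1}=\m_j+\n\m_j$ for $j\geq 0$, and $\m_j=0$ for $j<0$. The restricted Poincar\'e--Birkhoff--Witt theorem gives $\m=\m_\ell$. Induction on $j$ gives $[I_i,\m_j]\subseteq\m_{j-i}$ for all $i\ge0$. So an element $z\in I_\ell$ satisfies $[z,[z,\m]]\subseteq[z,\m_0]=0$. Also $[z,[z,\h]]\subseteq[I_\ell,I_{\ell-1}]=0$.
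\end{proof}

\section{Examples of non-simple type}

\subsection{Examples inherited from characteristic zero}

Let $V$ carry a nondegenerate symmetric or alternating form. We write $\anti(V)$, $\sym(V)$ and $\sym_0(V)$ for its skew, symmetric and trace zero symmetric operators.

\begin{example}\label{ex:old}
Put $n_i=\dim V_i$. The following decompositions from \cite[Section 3]{BEM09} make sense over $k$.
\begin{enumerate}
\item[(a)] $\g=\spl(V_1\otimes V_2)$, $\h=\spl(V_1)\oplus\spl(V_2)$ and $\m=\spl(V_1)\otimes\spl(V_2)$, where $n_1,n_2\geq2$ and $p\nmid n_1n_2$.
\item[(b)] $\g=\anti(V_1\perp V_2)$, $\h=\anti(V_1)\oplus\anti(V_2)$ and $\m=V_1\otimes V_2$. Either both forms are symmetric and $n_1,n_2\geq3$, or both are alternating and $n_1,n_2\geq2$.
\item[(c)] $\g=\anti(V_1\otimes V_2)$, $\h=\frsp(V_1)\oplus\anti(V_2)$ and $\m=\frsp(V_1)\otimes\sym_0(V_2)$. Here $V_1$ is a symplectic plane, the form on $V_2$ is of either kind, $n_2\geq3$ and $p\nmid n_2$.
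\item[(d)] The decompositions given by symplectic triple systems \cite{Eld}, with $(\g,\h)$ of type
\[
(G_2,A_1A_1),\ (F_4,A_1C_3),\ (E_6,A_1A_5),\ (E_7,A_1D_6),\ (E_8,A_1E_7),
\]
and those given by the Tits construction \cite{Tits}, of type
\[
(F_4,A_1G_2),\ (E_6,A_2G_2),\ (E_7,C_3G_2),\ (E_7,A_1F_4),\ (E_8,F_4G_2).
\]
\end{enumerate}
The tensor factors of $\m$ are natural modules, adjoint modules, the modules $\sym_0(V_2)$, or restricted modules of dimension at most $56$. Under the stated conditions they remain irreducible for $p>5$ (see the tables in \cite{Lub}). So each $\m$ is irreducible of non-simple type.
\end{example}

\subsection{Lie algebras of Cartan type}

Let $\cO=\cO(n;\unu)$ be the algebra spanned by the divided power monomials $x_1^{(a_1)}\cdots x_n^{(a_n)}$ with $a_i<p^{\nu_i}$. As an algebra it is a truncated polynomial algebra. Let $\hat\cO$ be the algebra of all formal divided power series in the $x_i$. Put $W=W(n;\unu)=\bigoplus\cO\partial_i$, and let $\Omega^j$ be the space of $j$-forms with coefficients in $\cO$.

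Let $\delta$ be the monomial of top degree in $\cO$, and let $\int f$ be the coefficient of $\delta$ in $f$. We use the same symbol for $n$-forms. The pairing $\int fg$ is nondegenerate, $\int f\delta=f(0)$, and the kernel of $\int$ on $\Omega^n$ is $d\Omega^{n-1}$. For a $2$-form $\omega$, the symbol $\omega^{(r)}$ denotes the divided power $\omega^r/r!$, defined by Pfaffians. It is closed if $\omega$ is.

Vector fields take their values at the origin in $T=\bigoplus k\partial_i$. A subalgebra of $W$ is \emph{transitive} if its values fill $T$. A transitive subalgebra can lower any positive order of vanishing. Hence every nonzero space of functions, fields or forms which it preserves contains an element not vanishing at $0$.

Let $\varphi$ be a unit of $\hat\cO$ with $\varphi^{-1}d\varphi\in\Omega^1$. Consider the following subalgebras $\tg$ of $W$:
\begin{enumerate}
\item[(W)] $W$ itself;
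\item[(S)] the annihilator of $\omega=\varphi\,dx_1\wedge\dots\wedge dx_n$, where $n\geq3$;
\item[(H)] the annihilator of a closed nondegenerate form $\omega\in\varphi\Omega^2$, where $n=2r$;
\item[(K)] the stabilizer of $\cO\theta$ for a contact form $\theta\in\Omega^1$, where $n=2r+1\geq3$.
\end{enumerate}
We need the Block--Wilson--Strade classification, together with the description of the filtered algebras of Cartan type by differential forms, due to Kac, Wilson and Skryabin. See \cite{PStr,Sk91,Str}.

\begin{theorem}\label{th:BWS}
The last term $\g$ of the derived series of each $\tg$ above is simple and transitive, and $\tg$ acts faithfully on it. In types \textup{W} and \textup{S}, $\dim\g\geq(n-1)(\dim\cO-1)$, and the linear parts of the elements of $\g$ vanishing at $0$ include all of $\spl(T)$. In types \textup{H} and \textup{K}, $\dim\g\geq\dim\cO-2$.

Every finite dimensional simple Lie algebra over $k$ is one of these algebras or is classical, that is, of one of the types $A$--$G$ (with $\psl_n$ in type $A$).
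\end{theorem}

\subsection{Tensor products of Poisson algebras}

A closed nondegenerate form $\omega\in\Omega^2$ makes $P=\cO(2r;\unu)$ a Poisson algebra. We have $\{f,g\}\omega^{(r)}=\pm d(f\,dg\wedge\omega^{(r-1)})$, and the forms $f\,dg\wedge\omega^{(r-1)}$ span $\Omega^{2r-1}$. Therefore
\begin{equation}\label{eq:PP}
\{P,P\}=\bigl\{f\in P:\textstyle\int f\omega^{(r)}=0\bigr\}.
\end{equation}

\begin{definition}
We call $P$ a \emph{traced Poisson algebra} if $\int\omega^{(r)}\neq0$. Its normalized trace is $t(f)=\int f\omega^{(r)}/\int\omega^{(r)}$. We put $P_0=\ker t$, and $a*b=ab-t(ab)1$ for $a,b\in P_0$.
\end{definition}

For instance, $\cO(2;\unu)$ is traced for $\omega=(1+\delta)\,dx_1\wedge dx_2$. A tensor product of traced Poisson algebras is traced.

If $P$ is traced, then $P=k1\oplus P_0$, and $P_0$ is perfect by \eqref{eq:PP}. The map $f\mapsto\{f,\cdot\}$ identifies $P_0$ with a subalgebra of $\tg$ containing $[\tg,\tg]$. So $P_0$ is the simple Hamiltonian Lie algebra of $\omega$.

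\begin{example}\label{ex:poisson}
For traced Poisson algebras $P$ and $Q$, there is a reductive decomposition
\[
(P\otimes Q)_0=(P_0\oplus Q_0)\oplus(P_0\otimes Q_0).
\]
The Lie algebras $P_0$, $Q_0$ and $(P\otimes Q)_0$ are simple. So $\m=P_0\otimes Q_0$ is irreducible of non-simple type. Its products are
\[
\begin{split}
(a\otimes x)\cdot(b\otimes y)&=\{a,b\}\otimes(x*y)+(a*b)\otimes\{x,y\},\\
[a\otimes x,b\otimes y,c\otimes z]&=t(xy)\,\{\{a,b\},c\}\otimes z+t(ab)\,c\otimes\{\{x,y\},z\}.
\end{split}
\]
These are the formulas of Example \ref{ex:old}(a), with Poisson algebras in place of matrix algebras. The parallel between the two kinds of tensor product is well known \cite{GP}.
\end{example}

\subsection{Contact distributions}

Let $n=2r+1$, let $\theta\in\Omega^1$ be a contact form, and put $C=\ker\theta$. Let $K$ be the stabilizer of $C$ in $W$. Then
\begin{equation}\label{eq:WKC}
W=K\oplus C
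\end{equation}
is a reductive decomposition. For smooth manifolds this splitting was studied by Ovsienko \cite{Ovs}.

By \cite{Sk19}, after multiplying $\theta$ by a unit, applying an automorphism of $(\cO,W)$ and renumbering the variables, we may assume that
\[
\theta=dt+\langle x,dx\rangle .
\]
Here $t=x_n$, $x=(x_1,\dots,x_{2r})$, and $\langle\,,\rangle$ is the standard symplectic form on $V=k^{2r}$. The algebra $K$ is simple if $p\nmid r+2$, and $[K,K]$ has codimension one if $p\mid r+2$ \cite[Section 4.2]{Str}.

The module $C$ is generated by the divergence-free fields $E_v=\partial_v-\langle x,v\rangle\partial_t$ for $v\in V$. They satisfy $[E_v,E_w]=-2\langle v,w\rangle\partial_t$. Extending $v\mapsto E_v$ by $\cO$-linearity, we identify $C$ with $\cO\otimes V$. The elements of $K$ are the fields
\[
X_f=f\partial_t+E_{u(f)}\quad(f\in\cO),\qquad\text{where }\langle u(f),w\rangle=-\tfrac12E_w(f).
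\]
They satisfy $\dv X_f=(r+1)\partial_tf$, and they act on $\cO\otimes V$ by
\[
X_f\cdot y=X_f(y)-E_y(u(f)).
\]
For the restricted contact algebras, modules of this kind are treated in \cite{Hol}. We give a direct proof, valid for all $\unu$, of what we need.

\begin{proposition}\label{pr:contact}
If $p\nmid r+1$, then $C$ is an irreducible $K$-module.
\end{proposition}

\begin{proof}
Give $x_1,\dots,x_{2r}$ degree $1$ and $t$ degree $2$, so that $X_f$ has degree $\deg f-2$. Let $M\neq0$ be a submodule of $\cO\otimes V$. The fields $X_1=\partial_t$ and $X_{2\langle x,v\rangle}=\partial_v+\langle x,v\rangle\partial_t$ span a transitive subalgebra $K_-$, which acts on coefficients and lowers degrees. So $M$ meets the common kernel $V$ of these fields. The $X_f$ with $f$ quadratic in $x$ act on $V$ as $\frsp(V)$. Hence $V\subseteq M$.

Let $v\in V$. Since $u(t^2)=tx$, the module $M$ contains $y=X_{t^2}\cdot v=\langle x,v\rangle x-tv$, and $\dv E_y=(2r+2)\langle x,v\rangle$. Integration by parts gives, for $w\in V$,
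\[
\begin{split}
\textstyle\int X_\delta(y)&=(r+1)(\partial_ty)(0)=-(r+1)v,\\
\bigl\langle\textstyle\int E_y(u(\delta)),w\bigr\rangle&=-\tfrac12E_w(\dv E_y)(0)=(r+1)\langle v,w\rangle .
\end{split}
\]
The element $X_\delta\cdot y$ has the degree of $\delta$, so it equals $-2(r+1)\delta v$. Thus $\delta\otimes V\subseteq M$.

Finally, $\delta$ generates $\cO$ under $K_-$. Indeed, the orthogonal of the subspace it generates is $K_-$-stable and consists of functions vanishing at $0$, so it is zero. Hence $M=\cO\otimes V$.
\end{proof}

\begin{example}\label{ex:contact}
Let $p\mid r+2$. By \eqref{eq:WKC} and Proposition \ref{pr:contact}, $\m=C$ is an irreducible LY-algebra with enveloping algebra $W(2r+1;\unu)$. Its products are
\[
Y\cdot Y'=[Y,Y']-X_{\theta([Y,Y'])},\qquad [Y,Y',Y'']=[X_{\theta([Y,Y'])},Y''].
\]
Its inner derivation algebra $K$ is not perfect, so $\m$ is of non-simple type.
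\end{example}

\section{Classification}

\begin{theorem}\label{th:main}
Let $k$ be algebraically closed of characteristic $p>5$. A finite dimensional LY-algebra over $k$ is irreducible of non-simple type if and only if it is isomorphic to one of the following.
\begin{enumerate}
\item[(i)] An algebra of Example \ref{ex:old}. Its enveloping algebra is classical.
\item[(ii)] The algebra $P_0\otimes Q_0$ of Example \ref{ex:poisson}, for traced Poisson algebras $P$ and $Q$. Its enveloping algebra is the Hamiltonian algebra $(P\otimes Q)_0$, and its inner derivation algebra is $P_0\oplus Q_0$.
\item[(iii)] The contact distribution of Example \ref{ex:contact}, with $p\mid r+2$. Its enveloping algebra is $W(2r+1;\unu)$, and its inner derivation algebra is the full contact algebra $K$.
\end{enumerate}
\end{theorem}

Section 3 gives one implication. For the other, we return to the notation of Section 2. The algebra $\g$ is simple, and we go through the possibilities in Theorem \ref{th:BWS}. They are settled in Propositions \ref{pr:classical}, \ref{pr:WS} and \ref{pr:HK}.

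\subsection{Classical enveloping algebras}

\begin{proposition}\label{pr:classical}
If $\g$ is classical, then $\m$ occurs in Example \ref{ex:old}.
\end{proposition}

\begin{proof}
There is a nondegenerate invariant symmetric form on $\g$, so Corollary \ref{co:split} applies. For types $A$--$D$ we follow \cite[Theorem 4.1]{BEM09}, with Lemma \ref{le:normalizer}(b) in place of complete reducibility and \eqref{eq:m} in place of the Killing form.

Let $\g=\psl(V)$, and let $\hh_i$ be the derived algebra of the preimage of $\h_i$ in $\spl(V)$. The $\hh_i$ are perfect and commute. An invariant subspace $0\ne V'\neq V$ would give the nonzero abelian subalgebra $\Hom(V/V',V')$, normalized by $\h$. So $V$ is irreducible, and $V=V_1\otimes V_2$ with $\hh_i\subseteq\spl(V_i)$. By maximality, $\h_i$ is the image of $\spl(V_i)$. By \eqref{eq:m}, $\m$ is the image of $\spl(V_1)\otimes\spl(V_2)$. Since $\m\cap\h=0$, neither $\spl(V_i)$ contains the identity. This is case (a).

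Let $\g=\anti(V)$, where we may assume $\dim V\geq7$ in the orthogonal case. There is no nonzero invariant totally isotropic subspace, since $\h$ would normalize the nilradical of its stabilizer. So if $V$ is reducible, then $V=V_1\perp V_2$ and $\h=\anti(V_1)\oplus\anti(V_2)$. As $\h$ is semisimple and not simple, we are in case (b).

If $V$ is irreducible, then $V=V_1\otimes V_2$ as spaces with forms, and $\h_i=\anti(V_i)$ by maximality. Now
\[
\g/\h\cong\bigl(\anti(V_1)\otimes(\sym(V_2)/k1)\bigr)\oplus\bigl((\sym(V_1)/k1)\otimes\anti(V_2)\bigr).
\]
One summand must vanish, so we may take $V_1$ to be a symplectic plane. The orthogonal of $[\anti(V_2),\sym(V_2)]$ in $\sym(V_2)$, for the trace form, is $k1$ by Schur's lemma. Hence \eqref{eq:m} gives $\m=\frsp(V_1)\otimes\sym_0(V_2)$, and $\m\cap\h=0$ forces $p\nmid\dim V_2$. This is case (c).

Finally, let $\g=\mathrm{Lie}(G)$ be exceptional. By \cite[Theorem 1.2]{PSte}, a semisimple maximal subalgebra whose minimal ideals are simple is either a Witt algebra or $\mathrm{Lie}(M)$, for a semisimple maximal connected subgroup $M$ of $G$. So $\h=\mathrm{Lie}(M)$, where $M$ is not simple, and $M$ preserves $\m$ by \eqref{eq:m}. By \cite[Corollary 2]{LS}, such subgroups form one conjugacy class for each of the ten types in (d) and for each of the following types:
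\begin{gather*}
(F_4,A_2A_2),\ (E_6,A_2A_2A_2),\ (E_7,A_2A_5),\ (E_8,A_2E_6),\ (E_8,A_4A_4),\\
(E_7,A_1A_1),\ (E_7,A_1G_2),\ (E_8,A_1A_2).
\end{gather*}
In the first row, $\h$ is the fixed algebra of an automorphism of order $3$ or $5$, whose eigenspaces make $\g/\h$ reducible.

In the second row take $\h_1=A_1$. Then $\dim U_1\dim U_2$ is $127$, $4\cdot29$ and $3\cdot79$, respectively. The first number is prime. In the second case $\dim U_2\geq7$, so $\dim U_1$ is $2$ or $4$. A maximal torus of $A_1$ then has no zero weight on $\m$, so its centralizer in $E_7$ has rank $3$, which is absurd. In the third case the self-duality of $U_2$ forces $\dim U_1=3$. The torus then gives $E_8$ a $\mathbb Z$-grading with exactly three components. This is impossible, because no coefficient of the highest root of $E_8$ is $1$.

So $(\g,\h)$ is one of the pairs in (d), and it determines $\m$ by \eqref{eq:m}.
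\end{proof}

\subsection{Enveloping algebras of Cartan type}\label{ss:cartan}

From now on $\g\subseteq\tg\subseteq W$ is as in Theorem \ref{th:BWS}, and we view $\tg$ inside $\Der\g$. We recall two ways to produce elements of $\tg$.

In type S, let $\dv$ be the divergence relative to $\omega$. Define $\Delta$ on the $\cO$-module of bivector fields $\Lambda^2W$ by
\[
\Delta(X\wedge Y)=[X,Y]+(\dv X)Y-(\dv Y)X.
\]
It is a homomorphism of $\tg$-modules with values in $\tg$, and
\begin{equation}\label{eq:Delta}
\Delta(fb)=f\Delta b+b(df),\quad\text{where }(X\wedge Y)(df)=X(f)Y-Y(f)X.
\end{equation}
The pairing $\int\varphi\,\alpha(b)$ identifies the $\tg$-module $\varphi^{-1}\Omega^j$ with the dual of $\Lambda^jW$. No nonzero $2$-form is $\g$-invariant, since its value at $0$ would be nonzero and $\spl(T)$-invariant. Hence $\Lambda^2W=\g\cdot\Lambda^2W$, and $\Delta$ takes values in $\g$. Since its image contains $[\g,\g]$, we get $\Delta(\Lambda^2W)=\g$.

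In types H and K there is a Poisson algebra
\[
\cP=\cO[\tau,\tau^{-1}]=\bigoplus_{j\in\mathbb Z}\cP_j,\qquad \cP_j=\cO\tau^j,\qquad\{\cP_i,\cP_j\}\subseteq\cP_{i+j-1}.
\]
In type K it is the symplectization, with the bracket of the form $d(\tau\theta)$. In type H it is the external direct sum of the spaces $\varphi^j\cO$, with the bracket of $\omega$. Each element $s$ of the Lie algebra $L=\cP_1$ acts on $\cO=\cP_0$ as a field $X_s$, and $\g\subseteq X_L\subseteq\tg$. The map $s\mapsto X_s$ is injective except in type H with $\varphi\in\cO$. We call this exception the \emph{Poisson case}. There we take $\varphi=1$, so that $\tau$ is central and spans the kernel. In all cases $\h$ acts on $\cP$.

\begin{lemma}\label{le:simple}
The algebra $\cO$ has no nonzero proper $\h$-stable ideal.
\end{lemma}

\begin{proof}
Let $\fj\neq0$ be maximal among the proper $\h$-stable ideals. By \cite{Blo}, the differentially simple algebra $\cO/\fj$ is a truncated polynomial algebra. It has fewer generators than $\cO$, because its dimension is smaller. So $\fj$ contains an element $y$ of a minimal generating set of the maximal ideal of $\cO$, and $y^3\neq0$.

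Since $[\fj^2W,\fj^iW]\subseteq\fj^{i+1}W$, the subalgebra $\tg\cap\fj^2W$ acts nilpotently on $\g$. It is zero by Lemma \ref{le:normalizer}(b).

In each type there is a map $Z\colon\cO\to\tg$ of the form $Z(f)=fZ_0+\sum\partial_i(f)Z_i$, with $Z_i(0)\neq0$ for some $i\geq1$. One may take $\partial_1(f)\partial_1$, $\Delta(f\partial_1\wedge\partial_2)$ or $X_{f\tau}$. Now $Z(y^3\cO)\subseteq\tg\cap\fj^2W=0$. Hence $y^3Z_i=Z(x_iy^3)-x_iZ(y^3)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{co:free}
Let $M$ be a finitely generated $\cO$-module with an action of $\h$ satisfying Leibniz's rule. Then $M$ is free, its $\h$-stable $\cO$-submodules are direct summands, and each nonzero $\h$-stable subspace contains an element not vanishing at $0$. In particular, $\cO^\h=k$.
\end{corollary}

\begin{proof}
The coefficients of the relations among a minimal set of generators generate a proper $\h$-stable ideal. So $M$ is free, and the same holds for its quotients by stable submodules. The coordinates of the elements of a nonzero stable subspace generate a nonzero stable ideal, so one of them is a unit.
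\end{proof}

\subsection{Witt and special algebras}

For a constant bivector $b_0\in\Lambda^2T$ and a quadratic form $q$, the linear field $b_0(dq)$ has trace zero and preserves $b_0$. It acts on $T$ and on $\Lambda^2T$ by the bracket.

\begin{lemma}\label{le:top}
In type \textup{S}, suppose that $b\in\Lambda^2W$ satisfies $\Delta(\cO b)\subseteq\h$ and $b_0=b(0)\neq0$. Let $Y\in\m$, and let $u$ be a noncommutative polynomial in the fields $b_0(dq)$. If $u$ annihilates $(Y\cdot b)(0)\in\Lambda^2T$, then it annihilates $Y(0)\in T$.
\end{lemma}

\begin{proof}
The subspace $\m$ contains
\[
[Y,\Delta(\delta b)]=\Delta(Y(\delta)b)+\Delta\bigl(\delta\,(Y\cdot b)\bigr),
\]
and the first summand lies in $\h$. The field $\Delta(qb)\in\h$ vanishes at $0$ and has the trace zero linear part $b_0(dq)$, so it kills $\delta$. Let $\tilde u$ be obtained from $u$ by replacing each $b_0(dq)$ with $\ad\Delta(qb)$. The product $\delta\,(Y\cdot b)$ depends only on $(Y\cdot b)(0)$, so $\tilde u$ kills the second summand. Therefore $\tilde u\,\Delta(Y(\delta)b)\in\h\cap\m=0$.

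Put $y=Y(0)$. By \eqref{eq:Delta}, $\Delta(Y(\delta)b)$ equals $b_0(d\,\partial_y\delta)$ plus terms of higher degree. Applying $\tilde u$ gives $b_0(d\,\partial_{uy}\delta)=0$. The elements $\partial_i\partial_j\delta$ with $i\leq j$ are linearly independent, so $\partial_v\partial_w\delta\neq0$ for all nonzero $v,w\in T$. Since $b_0\ne0$, it follows that $uy=0$.
\end{proof}

\begin{lemma}\label{le:foliation}
Let $F\neq W$ be an $\h$-stable $\cO$-submodule of $W$ closed under the bracket. Then $F=0$ in type \textup{W}, and $F$ has rank at most $1$ in type \textup{S}. In both types, every nonzero ideal of $\h$ is transitive.
\end{lemma}

\begin{proof}
The module $F$ is a proper direct summand, so it does not contain $\g$. By Lemma \ref{le:normalizer}, $\g\cap F\subseteq\h$.

In type W we use a second difference, in the manner of the differentiators of \cite{BF}. Direct expansion gives
\[
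[f^2X,[X,Y]]-2[fX,[fX,Y]]+[X,[f^2X,Y]]=-4X(f)Y(f)X.
\]
For $X\in F$ and $Y\in\m$, this element lies in $\m\cap F=0$. If $F\neq0$, Corollary \ref{co:free} lets us take $X(0)\ne0$ and $Y(0)\neq0$. A generic linear $f$ then gives a contradiction.

In type S, suppose that $X,X'\in F$ have independent values $e,e'$ at $0$, and let $b=X\wedge X'$. Then $\Delta(\cO b)\subseteq\g\cap F\subseteq\h$. Since $\m$ generates $\g$, its image in $W/F$ is nonzero. So there is $Y\in\m$ with $y=Y(0)\notin F(0)$. Take linear forms $\xi,\xi',\eta$ dual to $e,e',y$. The fields $b_0(d(\xi\eta))$ and $b_0(d(\xi'^2/2))$ act on $T$ as
\[
A\colon v\mapsto-\eta(v)e',\qquad A'\colon v\mapsto\xi'(v)e .
\]
The bivector $(Y\cdot b)(0)$ lies in $e\wedge T+e'\wedge T$. The operator $A$ maps this space into $k\,e\wedge e'$, which $A'$ kills. But $A'Ay=-e\neq0$, contrary to Lemma \ref{le:top}.

Let $I\neq0$ be an ideal of $\h$, and apply the above to $F=\cO I$. If $F$ had rank $1$ in type S, it would be generated by some $X\in I$. Every element $fX\in I$ would satisfy $X(f)=\dv(fX)=0$, and $I$ would be abelian. Hence $\cO I=W$.
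\end{proof}

\begin{lemma}\label{le:notperfect}
In types \textup{W} and \textup{S}, the algebra $\h$ is not perfect.
\end{lemma}

\begin{proof}
Suppose that a minimal ideal $I$ of $\h$ is not simple. Since $I$ is transitive, Lemma \ref{le:sandwich} gives $z\in I$ with $z(0)\neq0$ and $(\ad z)^3\tg\subseteq(\ad z)^2\g=0$. Choose $i$ with $z(x_i)(0)\neq0$. Some $Y\in\tg$ has lowest term $x_i^3\partial_j$; in type S, take $Y=\frac14\Delta(x_i^4\partial_i\wedge\partial_j)$ with $j\neq i$. Then $(\ad z)^3Y$ does not vanish at $0$, a contradiction.

So $\s$ is a sum of simple ideals $S_i$, and $\h/\s$ embeds in $\bigoplus(\Der S_i)/S_i$. For $p>3$ the outer derivation algebra of a simple Lie algebra is solvable \cite[Theorem 2.6]{BMP}. Thus it suffices to show that $\h\neq\s$.

Otherwise, write $\h=\h_1\oplus\h_2$ as in Corollary \ref{co:split}. A nonzero field commuting with a transitive algebra does not vanish at $0$. Hence $\dim\h_i=n\geq3$, and $W=\cO\otimes\h_2$ is a sum of copies of $\cO$ as an $\h_1$-module. So $U_1$ embeds in $\cO$.

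An operator $A\in\End\cO$ commuting with $\h_2$ is determined by the linear form $f\mapsto(Af)(0)$, because $\h_2$ is transitive and preserves $A\cO$. Burnside's theorem now gives $(\dim U_1)^2\leq\dim\cO$, and the same bound holds for $U_2$. Therefore
\[
2(\dim\cO-1)\leq\dim\g\leq2n+\dim\cO,
\]
which contradicts $\dim\cO\geq p^n$.
\end{proof}

\begin{proposition}\label{pr:WS}
Type \textup{S} does not occur. In type \textup{W}, $\m$ is as in Example \ref{ex:contact}.
\end{proposition}

\begin{proof}
By Lemma \ref{le:notperfect}, there is a nonzero linear form $\chi$ on $\g$ vanishing on $[\h,\g]=[\h,\h]\oplus\m$.

\emph{Type} W. Write $\chi(Y)=\int\theta(Y)$ with $\theta\in\Omega^1$. The invariance of $\chi$ means that
\[
X\cdot\theta+(\dv X)\theta=0\qquad(X\in\h).
\]
Corollary \ref{co:free}, applied to this twisted action, gives $\theta(0)\neq0$. If $n=1$, put $\theta=a\,dx$ and $X=f\partial$. The equation becomes $fa'+2f'a=0$, so $f(0)$ determines $f$ and $\dim\h\leq1$, which is impossible.

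Hence $C=\ker\theta$ is a nonzero proper $\h$-stable submodule of $W$. It is not an ideal, so its stabilizer is $\h$. Thus $\h\cap C=\{X\in C:d\theta(X,C)=0\}$ is an $\cO$-module, and it is zero by Lemma \ref{le:foliation}. The map $C\to\Hom_\cO(C,\cO)$ given by $d\theta$ is therefore injective, and so bijective. This says that $\theta$ is a contact form and $\h=K$. Theorem \ref{th:structure} gives $\m=C$. Since $K$ is not simple, $p\mid r+2$.

\emph{Type} S. Write $\chi(Y)=\int\varphi\,\alpha(Y)$ with $\alpha\in\varphi^{-1}\Omega^1$, and put $\beta=d\alpha$. Integration by parts gives $\chi(\Delta b)=-\int\varphi\,\beta(b)$. So $\beta$ is a nonzero closed $\h$-invariant form, and its annihilator in $\g$ is $\h$ by maximality. Its kernel $F\subseteq W$ is closed under the bracket, so it has rank $0$ or $1$. By Corollary \ref{co:free}, the image of $W\to\varphi^{-1}\Omega^1$ is a direct summand, and so $F(0)=\ker\beta(0)$.

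Suppose that $F=0$, so $n=2r$. As $\h$ is transitive, $\beta^{(r)}$ is a nonzero constant multiple of $\omega$. Let $\pi\in\varphi\Lambda^2W$ be the bivector inverse to $\beta$. For $H\in\hat\cO$, the field $\pi(dH)$ preserves $\beta$, and hence $\omega$. Taking divergences in \eqref{eq:Delta} gives $(\Delta\pi)(H)=0$ for all $H$, so $\Delta(H\pi)=\pi(dH)$. Thus $b=\varphi^{-1}\pi$ satisfies $\Delta(\cO b)\subseteq\h$.

The fields $b_0(dq)$ now form $\frsp(T)$, and one of them, $A$, satisfies $A^2=1$ on $T$. The polynomial $A(A^2-4)$ kills $\Lambda^2T$ and is invertible on $T$. By Lemma \ref{le:top}, every $Y\in\m$ vanishes at $0$. This contradicts Corollary \ref{co:free}.

Suppose that $F$ has rank $1$, so $n=2r+1$. Then $\beta^{(r)}=i_R\omega$ for a generator $R$ of $\varphi^{-r-1}F$, and $\dv R=0$ because $\beta^{(r)}$ is closed. Choose $X,X'\in\h$ such that $H=\beta(X,X')\in\varphi^{-1}\cO$ is a unit of $\hat\cO$. We have $dH=\pm i_{[X,X']}\beta$, so $R(H)=0$. Hence $R_0=H^{-r-1}R$ is a divergence-free generator of $F$. It follows that $\tg\cap F=\{fR_0:R_0(f)=0\}$ is a nonzero abelian subalgebra normalized by $\h$. This contradicts Lemma \ref{le:normalizer}(b).
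\end{proof}

\subsection{Hamiltonian and contact algebras}

We use the algebras $\cP$ and $L$ of Section \ref{ss:cartan}. Outside the Poisson case we identify $L$ with $X_L$. By Corollary \ref{co:free}, every nonzero $\h$-stable subspace of $\cP_j$ contains a unit of $\cP$.

\begin{lemma}\label{le:socle}
In types \textup{H} and \textup{K}, we have $\h=\s$.
\end{lemma}

\begin{proof}
Put $e=r+1$ in type H and $e=r+2$ in type K. The form $\omega^{(r)}$, respectively $\theta\wedge(d\theta)^{(r)}$, identifies the $L$-modules $\cP_{1-e}$ and $\Omega^n$. Multiplication followed by integration then gives $L^*\cong\cP_{-e}$.

Let $\cC=\bigoplus\cC_j$ be the Poisson subalgebra $\cP^\s$. It is stable under $\h$. Assume that $\h\neq\s$. By \eqref{eq:Ig}, some $\s$-invariant linear form on $X_L$ is nonzero on $\g\subseteq[X_L,X_L]$. So $\cC_{-e}$ contains an element which is not central in $\cP$. On the other hand, $X_s=0$ for all $s\in\cC_1$, by Lemma \ref{le:normalizer}(c). In the Poisson case this gives $\cC=k[\tau,\tau^{-1}]$, which is central, a contradiction.

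In the other cases $\cC_1=0$. Suppose that $\cC_j\neq0$ with $p\nmid j$. Take a unit $c\in\cC_j$ and integers $a,b$ with $aj+bp=1$. Since $\tau^p$ is central, $c^a\tau^{bp}$ is a nonzero element of $\cC_1$, which is absurd. Hence $\cC_j=0$ whenever $p\nmid j$. It follows that $p\mid e$, that $R=\cC_0=\tau^e\cC_{-e}$ is larger than $k$, and that $\{R,R\}\subseteq\cC_{-1}=0$.

Since $\cO^\h=k$, the stable subspace $\{R,\h\}\subseteq R$ is nonzero. So we can choose $z\in R$ and $y\in\h$ such that $u=\{z,y\}$ is a unit. Choose also a unit $f\in\s$, and put
\[
L^{[j]}=\{s\in L:(\ad z_0)\cdots(\ad z_j)s=0\text{ for all }z_0,\dots,z_j\in R\}.
\]
These form an increasing chain of $\h$-submodules, and $\h\subseteq L^{[1]}$. The algebra $R$ commutes with $f$ and with itself, so $y^jf^{1-j}\in L^{[j]}$. For $1\leq j<p$,
\[
(\ad z)^j(y^jf^{1-j})=j!\,u^jf^{1-j}\neq0 .
\]
Hence $L^{[1]}\subsetneq L^{[2]}\subsetneq\dots\subsetneq L^{[p-1]}$, and $L/\h$ has length at least $p-2\geq5$. But $\g/\h$ is irreducible and $\dim L/\g\leq2$, a contradiction.
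\end{proof}

\begin{proposition}\label{pr:HK}
In types \textup{H} and \textup{K} only the Poisson case occurs, and $\m$ is as in Example \ref{ex:poisson}.
\end{proposition}

\begin{proof}
Write $\h=\h_1\oplus\h_2$ as in Corollary \ref{co:split}, and put
\[
P=\cO^{\h_2},\qquad Q=\cO^{\h_1},\qquad L_1=L^{\h_2},\qquad L_2=L^{\h_1}.
\]
Let $\hh_i$ be the derived algebra of the preimage of $\h_i$ in $L$. It is perfect, maps onto $\h_i$ and lies in $L_i$. It contains a unit $f_i$, so $L_1=Pf_1$ and $L_2=Qf_2$.

A proper $\h_1$-stable ideal of $P$ is nilpotent and generates a proper $\h$-stable ideal of $\cO$. So it is zero. By Burnside's theorem, $\h_1$ and the multiplications by elements of $P$ generate $\End P$. The same holds for $\h_2$ and $Q$. The kernel of the multiplication map $P\otimes Q\to\cO$ is thus stable under $\End P\otimes\End Q$, and is zero. Consequently $P\otimes Q$ is an $\h$-submodule of $\cO$, while $L_1\otimes Q$ and $P\otimes L_2$ are $\h$-submodules of $L$.

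Suppose that we are not in the Poisson case. Since $Q\neq k=\cO^\h$, we have $\h_2\cdot Q\neq0$. The nonzero submodule $\h_1\otimes(\h_2\cdot Q)$ of $L_1\otimes Q$ lies in $[\h_1,[\h_2,L]]$, which is $\m$ by \eqref{eq:Ig} and \eqref{eq:m}. So it equals $\m$, and $\m\subseteq PQf_1$. By symmetry, $\m\subseteq PQf_2$. As $\m$ contains a unit, we get $PQf_1=PQf_2$, that is,
\[
L_1\otimes Q=P\otimes L_2 .
\]
The $\h_2$-invariants of the left side include $L_1\neq0$. Those of the right side are $P\otimes L^\h$, which is zero by Lemma \ref{le:normalizer}(c). This is a contradiction.

So we are in the Poisson case, and we identify $L$ with $\cO$. Then $P\supseteq\hh_1$ and $Q\supseteq\hh_2$ are Poisson subalgebras. The nontrivial composition factors of the $\h$-module $\cO$ are $\m$ and the simple ideals of $\h$, each occurring once. Only on $\m$ do both $\h_1$ and $\h_2$ act nontrivially.

Since $P\otimes Q\subseteq\cO$, each of $P$ and $Q$ has exactly one nontrivial composition factor. These factors must be $\h_1$ and $\h_2$, which are therefore simple. Each trivial factor of $P$ contributes a copy of $\h_2$ to $P\otimes Q$, so there is only one. The same holds for $Q$. Hence $P=k1+\hh_1$ and $Q=k1+\hh_2$, and in particular $\{P,Q\}=0$.

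The subspace $\hh_1\otimes\hh_2$ maps into $[\h_1,[\h_2,X_L]]=\m$. Its image is a nonzero submodule, so it is $\m$. If $1\in\hh_1$, this image would contain $\h_2$. Thus $P=k1\oplus\hh_1$, and likewise $Q=k1\oplus\hh_2$. The map $f\mapsto X_f$ is therefore an isomorphism of reductive decompositions
\[
(\hh_1\oplus\hh_2)\oplus(\hh_1\otimes\hh_2)\longrightarrow\h\oplus\m .
\]

It remains to show that $P$ is traced with $P_0=\hh_1$; the argument for $Q$ is the same. Having no nontrivial $\h_1$-stable ideal, $P$ is a truncated polynomial algebra. The subalgebra $F=P\h_1$ of $\Der P$ is a direct summand as a $P$-module, by the proof of Corollary \ref{co:free}. Kuznetsov's theorem \cite{Kuz} says that a truncated polynomial algebra with such an integrable distribution, preserving no nontrivial ideal, is isomorphic to a pair $(\cO(n';\unu'),W(n';\unu'))$.

The rule $\omega'(X_f,Y)=-Y(f)$ extends to a $P$-bilinear alternating form on $F$. Its kernel is zero, so it is nondegenerate. It is closed by the Jacobi identity, and it induces the bracket of $P$. Finally, $\{P,P\}=\hh_1$ does not contain $1$. By \eqref{eq:PP}, $P$ is traced and $P_0=\hh_1$.
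\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section*{Concluding remarks}

Together with \cite{BEM09}, Theorem \ref{th:main} classifies the non-simple type over all algebraically closed fields of characteristic other than $2$, $3$ and $5$. It also shows how far the structure theory of characteristic $0$ persists: the inner derivation algebra of an irreducible LY-algebra is a direct sum of simple ideals, except precisely for the algebras of Example \ref{ex:contact}. The smallest members of the two new families have dimensions $(p^2-1)^2$ and $(2p-4)p^{2p-3}$.

We have not treated $p\leq5$. For $p=5$ one would have to deal with the Melikyan algebras, and with $E_8$ in bad characteristic.

Nor have we classified the generic type of \cite{BEM11}, in which $\g$ and $\h$ are both simple. That list also grows in characteristic $p$. By Proposition \ref{pr:contact}, the contact distribution in $W(2r+1;\unu)$ is an irreducible LY-algebra of generic type whenever $p\nmid(r+1)(r+2)$.

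\end{document}
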